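\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hd}{\mathbin{\nabla}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
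\DeclareMathOperator{\codeg}{codeg}

\begin{document}
\title{Iterated Mutation in Rigid Monoidal Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which sequences of mutations can be performed on a monoidal seed in a rigid monoidal category with renormalized $r$-matrices. Cautis and Williams conjectured that the answer is given by a potential on the quiver of the seed. We disprove this in the coherent Satake category of $GL_3$ and prove two results which take its place.

First, if the frozen objects are invertible, then the first mutations and a single reddening sequence imply all mutations, and the seed generates a monoidal categorification of its upper cluster algebra. Nothing is assumed about the Grothendieck ring. Second, in a graded category any full cluster determines a finite set of charges. If the Grothendieck ring is a Krull domain then the charges describe it completely, and a sequence can be performed exactly when finitely many tropical points stay nonnegative along it.
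\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cC$ be a monoidal abelian category. A monoidal seed in $\cC$ is a family of commuting real simple objects together with an exchange matrix, and a mutation is a short exact sequence lifting an exchange relation. If every sequence of mutations can be performed, then every cluster monomial is the class of a simple object. This is the main step in constructing a monoidal categorification in the sense of \cite{HL}.

Kang, Kashiwara, Kim and Oh showed that the first mutations imply all the others, provided one already knows that the Grothendieck ring contains the quantum cluster algebra \cite{KKKO}. Cautis and Williams carried this over to rigid categories with renormalized $r$-matrices \cite[Theorem 1.6]{CW}. These include the coherent Satake category and the Coulomb branch categories of \cite{CW2}. They expected the hypothesis on the Grothendieck ring to be removable. More precisely, they conjectured that the quiver $Q$ of any monoidal seed carries a potential $W$ such that the seed and $(Q,W)$ admit the same mutation sequences \cite[Conjecture 1.11]{CW}.

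The purpose of this paper is to settle this conjecture and to identify what does control mutation. Throughout, $\cC$ is rigid and has renormalized $r$-matrices. We call a seed \emph{admissible} if it can be mutated once in each exchangeable direction.

\subsection*{One sequence suffices}
A seed $s$ determines a monoidal Serre subcategory $\cC_s$, consisting of the objects which have a Laurent expansion in its cluster (Definition \ref{def:laurent}). The seed, or its cluster, is \emph{full} if $\cC_s=\cC$. Our first result replaces the hypothesis on the Grothendieck ring by finitely many exact sequences.

\begin{Theorem}[c.f. Theorem \ref{thm:red}, Corollary \ref{cor:quantum}]\label{thm:A}
Let $s$ be an admissible seed whose frozen objects are invertible, and suppose that one reddening sequence can be performed on $s$. Then every mutation sequence can be performed on $s$, the ring $K_0(\cC_s)$ is the upper cluster algebra of $s$, and all cluster monomials are classes of real simple objects. The analogous statement holds for quantum cluster algebras in a graded category.
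\end{Theorem}

The proof expands an element of the upper cluster algebra as an infinite series in classes of simple objects. The series is unchanged by mutation. The two ends of a reddening sequence are dual to each other, and this forces it to be finite.

\subsection*{Charges}
Now suppose that $\cC$ is graded and that $\{M_i\}_{i\in I}$ is a full cluster. Then $A:=\C\otimes K_0(\cC)$ is a Poisson subalgebra of the Laurent polynomial ring $\T=\C[\Z^I]$. A \emph{charge} consists of a linear function $v$ on $\Z^I$ and an irreducible Laurent polynomial $p$ supported on a sublattice $L_v$ determined by $v$ (Definition \ref{def:charge}). Write $f\in\T$ as $\sum x^br_b$, where $b$ runs over representatives of $\Z^I/L_v$ and $r_b\in\C[L_v]$. We say $f$ is \emph{regular} at $(v,p)$ if $p^{-v(b)}$ divides $r_b$ whenever $v(b)<0$. The \emph{charges of the cluster} are those at which all of $A$ is regular.

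\begin{Theorem}[c.f. Theorem \ref{thm:ring}]\label{thm:B}
A full cluster has finitely many charges. If $A$ is a Krull domain, for example if it is normal and finitely generated, then $A$ is the ring of all Laurent polynomials which are regular at these charges.
\end{Theorem}

No exchange matrix or exact sequence is assumed here. The conclusion is the description of a cluster variety by blowups of a toric variety \cite{GHK}, with the general exchange polynomials of \cite{CS}, except that there may be more blowups than cluster variables.

If the cluster belongs to an admissible seed, each exchange binomial gives charges. We call the remaining charges \emph{extra}. Their vectors $v=(v_i)$ are mutated by the tropical rule
\begin{equation}\label{eq:trop}
v_k'=\min\Big(\sum_i[b_{ik}]_+v_i,\ \sum_i[-b_{ik}]_+v_i\Big)-v_k,\qquad v_i'=v_i\quad(i\neq k).
\end{equation}

\begin{Theorem}[c.f. Theorem \ref{thm:mut}]\label{thm:C}
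Let $s$ be a full admissible seed in a graded category. If a mutation sequence can be performed on $s$, then the vector of every extra charge stays nonnegative along it. The converse holds if $A$ is a Krull domain.
\end{Theorem}

We do not know whether the converse holds without the Krull hypothesis, nor which finite sets of charges occur.

\subsection*{Potentials}
Extra charges resemble degenerate potentials in that they live on oriented cycles (Remark \ref{rem:cycles}). But a potential obstructs mutation through a $2$-cycle, which blocks both of its vertices. An extra charge can block just one of them.

\begin{Theorem}[c.f. Theorems \ref{thm:gl3} and \ref{thm:klr}]\label{thm:D}
Conjecture 1.11 of \cite{CW} is false. The coherent Satake category of $GL_3$ contains an admissible seed whose mutation sequences are not those of any potential on its quiver. There is also such a seed, in another graded category, whose frozen objects are invertible and whose monomials are the only simple objects commuting with it.
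\end{Theorem}

The second seed has finite cluster type. It shows that the reddening sequence in Theorem \ref{thm:A} must actually be performed, and not merely exist on the quiver.

\subsection*{Relation to earlier work}
Section \ref{sec:laurent} adapts to our setting the Laurent expansions of Kashiwara--Kim \cite{KK} and Kashiwara--Kim--Oh--Park \cite{KKOP3}. The comparison of expansions in Section \ref{sec:red} is modeled on Qin's basis theorem for injective-reachable seeds \cite{Qin1}, and reddening sequences also appear in his criteria for common triangular bases \cite{Qin2}. Those results begin with elements of a given upper cluster algebra, whereas here the Grothendieck ring is unknown.

Sakamoto recently showed that every maximal commuting family of real prime modules is a seed admitting all mutations, in certain categories of modules over quiver Hecke and quantum affine algebras \cite{Sak}. There the Grothendieck ring is a polynomial ring, and by Theorem \ref{thm:D} the conclusion fails for general rigid categories. Monoidal categorifications of generalized cluster algebras are studied in \cite{ALL}.

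\section{Laurent expansions}\label{sec:laurent}

We begin by attaching a Laurent polynomial with two extremal terms to a simple object. We then study the effect of a single mutation.

\subsection{Definitions and basic properties}
Let $\cC$ be a $\C$-linear, locally finite, rigid monoidal abelian category with $\mathrm{End}(1)=\C$. We fix a system of renormalized $r$-matrices in the sense of \cite[Definition 4.1]{CW}. It assigns an integer $\La(X,Y)$ to any two nonzero objects, and we set $d(X,Y)=\La(X,Y)+\La(Y,X)$.

A simple object is \emph{real} if its square is simple. We use the following facts from \cite[Section 4.2]{CW}, which go back to \cite{KKKO}. Here $S$ is simple and $M$ is real simple.
\begin{enumerate}
\item[(R1)] The functions $\La(S,-)$ and $\La(-,S)$ are additive on products, and do not increase on passing to a nonzero subquotient.
\item[(R2)] We have $d(M,S)\ge0$. Equality holds iff $M$ and $S$ commute, iff $M*S$ is simple. A product of pairwise commuting real simples is real simple.
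\item[(R3)] The product $M*S$ has a simple head $M\hd S$ and a simple socle $S\hd M$ (the head of $S*M$), each of multiplicity one. A composition factor $L$ satisfies $\La(M,L)\le\La(M,S)$, with equality iff $L$ is the head. It satisfies $\La(L,M)\le\La(S,M)$, with equality iff $L$ is the socle.
\item[(R4)] If $0\to X\to M*S\to Y\to0$ is exact, and $X*S$ and $Y*S$ are simple and nonisomorphic, then $S$ is real.
\end{enumerate}
Invertible objects are real and commute with every simple object.

\begin{Lemma}\label{lem:cancel}
The maps $S\mapsto M\hd S$ and $S\mapsto S\hd M$ permute the isomorphism classes of simple objects.
\end{Lemma}
\begin{proof}
Let $M^\vee$ be the dual for which $\Hom(M*S,L)\cong\Hom(S,M^\vee*L)$. It is real simple. Hence $M\hd S\cong L$ iff $S$ is the simple socle of $M^\vee*L$. The other map is treated in the same way.
\end{proof}

A \emph{cluster} is a finite family $\{M_i\}_{i\in I}$ of commuting real simples whose monomials $M^a$ are pairwise nonisomorphic. Here $a$ ranges over
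$$\Sigma=\{a\in\Z^I: a_i\ge0\text{ whenever $M_i$ is not invertible}\}.$$
We write $\Sigma^\circ$ for the subset where these inequalities are strict. By (R1) and (R2), $\la a,b\ra:=\La(M^a,M^b)$ extends to a skew-symmetric form on $\Z^I$.

Let $x_i=[M_i]$ and $T=\Z[x_i^{\pm1}]$. For $0\ne f\in T$ we let $\deg_af$ and $\codeg_af$ denote the maximum and minimum of $\la a,b\ra$ over the exponents $b$ of $f$.

\begin{Lemma}\label{lem:commute}
Let $S$ be simple and $J\subset I$. If $a\in\Sigma$ has $a_j\gg0$ for all $j\in J$ with $M_j$ not invertible, then every composition factor of $M^a*S$ commutes with $M_j$ for all $j\in J$.
\end{Lemma}
\begin{proof}
If $L$ is a factor of $M_i*S$ then $d(M_j,L)\le d(M_j,S)$ by (R1). Suppose equality holds for $j=i$. By (R3), $L$ is both the head and the socle and has multiplicity one. Then $M_i*S$ is simple and $d(M_i,S)=0$. The claim follows by multiplying by one $M_i$ at a time.
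\end{proof}

\subsection{Leading terms}

\begin{Definition}\label{def:laurent}
A simple object $S$ is \emph{Laurent} if for some $a\in\Sigma$ all composition factors of $M^a*S$ are monomials. We write $\cC_M$ for the Serre subcategory generated by such objects, and call the cluster \emph{full} if $\cC_M=\cC$.
\end{Definition}

The condition persists when $a$ is increased, and $\iota[S]:=x^{-a}[M^a*S]\in T$ does not depend on $a$. Suppose $a$ works for $S$ and $a'$ for $S'$. Then $M^{a+a'}*S*S'$ is filtered by the objects $M^{b+a'}*S'$, where $M^b$ runs over the factors of $M^a*S$. It follows that $\cC_M$ is monoidal and that $\iota:K_0(\cC_M)\to T$ is a ring homomorphism.

\begin{Proposition}\label{prop:lead}
Let $S$ be a simple object of $\cC_M$.
\begin{enumerate}
\item There are exponents $g(S)$ and $\check g(S)$ of $\iota[S]$, with coefficient $1$, such that for every $a\in\Sigma$ and every exponent $b$ of $\iota[S]$
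$$-\La(S,M^a)=\la a,\check g(S)\ra\le\la a,b\ra\le\la a,g(S)\ra=\La(M^a,S).$$
For $a\in\Sigma^\circ$ the first inequality is strict unless $b=\check g(S)$, and the second is strict unless $b=g(S)$.
\item We have $g(M^a\hd S)=a+g(S)$ for $a\in\Sigma$. The maps $g$ and $\check g$ are injective on isomorphism classes, and $g$ is onto $\Z^I$ if the cluster is full.
\item If $f=\sum c_S[S]\neq0$ and $a\in\Sigma$, then
$$\deg_a\iota f=\max_{c_S\ne0}\deg_a\iota[S],\qquad\codeg_a\iota f=\min_{c_S\ne0}\codeg_a\iota[S].$$
In particular $\iota$ is injective.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $a\in\Sigma^\circ$ and $n\gg0$. The factors of $M^{na}*S$ are the $M^{na+b}$, where $b$ runs over the exponents of $\iota[S]$. By (R3) we have $\la a,b\ra\le\La(M^a,S)$. Equality holds for exactly one $b$, which corresponds to the head and has coefficient $1$.

For this $b$ the function $a'\mapsto\La(M^{a'},S)-\la a',b\ra$ is linear, nonnegative on $\Sigma^\circ$, and zero at an interior point. Hence it vanishes, and $b=g(S)$ is independent of $a$. The socle gives $\check g(S)$ in the same way. This proves (1).

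We have $M^c\hd(M^a\hd S)\cong M^{c+a}\hd S$, since $M^{c+a}*S$ has a simple head. This gives the formula in (2), and the rest of (2) follows from Lemma \ref{lem:cancel}.

For $a\in\Sigma^\circ$, parts (1) and (2) show that the leading term of a constituent of largest degree cannot cancel, and likewise for the smallest codegree. This gives (3), the case of general $a$ following by continuity.
\end{proof}

We omit $\iota$ from now on, and refer to $g(S)$ as the leading exponent of $S$. By (3), a product $S*S'$ in $\cC_M$ has a factor with leading exponent $g(S)+g(S')$.

\begin{Remark}\label{rem:graded}
We say $\cC$ is \emph{graded} if it has a graded realization $\wh\cC$ compatible with its $r$-matrices \cite[Section 4.3]{CW}. Then $K_0(\wh\cC_M)$ is free over $\Z[q^{\pm1/2}]$ on lifts of the simple objects, and the monomials commute up to $q^{-\la a,b\ra}$. The formula for $\iota$ now defines a homomorphism to the quantum torus. Coefficients of simple classes are nonnegative, so their exponents are unchanged, and Proposition \ref{prop:lead} holds with extremal coefficients powers of $q^{1/2}$. Dividing commutators by $q^{1/2}-1$ shows that $\C\otimes K_0(\cC_M)$ is closed under the Poisson bracket
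$$\{x^a,x^b\}=\la a,b\ra x^{a+b}.$$
\end{Remark}

\subsection{A single mutation}
A \emph{seed} $s$ is a cluster, indexed by $I=I_{ex}\sqcup I_{fr}$, together with an exchange matrix $\wt B=(b_{ik})$. We write $\cC_s$ for $\cC_M$. Let $\beta_k$ be the $k$th column of $\wt B$, let $\beta_k^\pm=[\pm\beta_k]_+$, and set
$$y_k=x^{\beta_k},\qquad x_k'=x_k^{-1}\big(x^{\beta_k^+}+x^{\beta_k^-}\big).$$
Let $T'$ be the Laurent polynomial ring of the mutated variables. The seed \emph{admits a mutation} at $k$ if there is an exact sequence
\begin{equation}\label{eq:exch}
0\to M^{\beta_k^+}\to M_k*M_k'\to M^{\beta_k^-}\to0
\end{equation}
such that replacing $M_k$ by $M_k'$ gives a cluster. This cluster and $\mu_k(\wt B)$ form the mutated seed $s'$.

In this case $M_k'$ lies in $\cC_s$ and has class $x_k'$, with $g(M_k')=\beta_k^--e_k$ and $\check g(M_k')=\beta_k^+-e_k$. Applying Proposition \ref{prop:lead}(1) to $d(M_i,M_k')$ gives
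\begin{equation}\label{eq:compat}
\la e_i,\beta_k\ra=-d_k\delta_{ik}\quad\text{for some }d_k>0.
\end{equation}
We call a seed \emph{compatible} if \eqref{eq:compat} holds for all $k\in I_{ex}$. Thus an admissible seed is compatible, and its exchange matrix has full rank. Since $\La(M_i,M_k')=\la e_i,\beta_k^--e_k\ra$ for $i\neq k$, the form of $s'$ is the mutation of the form of $s$. Hence mutation preserves compatibility \cite[Section 3]{BZ}.

Let $\cB$ be the set of products of a Laurent monomial in $\{x_i\}_{i\ne k}$ with a nonnegative power of either $x_k$ or $x_k'$. It is a basis of $T\cap T'$ \cite[Section 4]{BFZ}. The leading exponents of its elements run bijectively over $\Z^I$, both in $T$ and in $T'$.

\begin{Lemma}\label{lem:wall}
Let $s'$ be a mutation of $s$ at $k$. Then $\cC_{s'}=\cC_s$. Let $a\in\Sigma$ satisfy $a_k=0$ and $a+e_k\in\Sigma^\circ$. Then the elements of $\cB$ are homogeneous for $\deg_a$, and each simple $S\in\cC_s$ satisfies
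$$[S]=u_S+(\text{a sum of elements of $\cB$ of smaller $\deg_a$}).$$
Here $u_S\in\cB$ has the same leading exponent as $S$, both for $s$ and for $s'$.
\end{Lemma}
\begin{proof}
Suppose first that a simple object $L\in\cC_s$ commutes with $M_i$ for all $i\ne k$. Let $u\in\cB$ have leading exponent $g(L)$. For large $c$ with $c_k=0$, the element $x^cu$ is the class of a monomial of $s$ or $s'$. This monomial and $M^c*L$ are simple and have the same leading exponent, so they are isomorphic. Hence $[L]=u$.

If $L$ also commutes with $M_k'$, then by (R1) no positive power of $x_k$ occurs in $u$, so $M^c*L$ is a monomial of $s'$. Applying Lemma \ref{lem:commute} to $s'$ now gives $\cC_s\subset\cC_{s'}$.

Since $K_0(\cC_s)$ is commutative, $M_k'*M_k$ has the same two factors as $M_k*M_k'$, and by (R3) they occur in the opposite order. Thus $s$ is a mutation of $s'$, and $\cC_s=\cC_{s'}$.

Homogeneity follows from \eqref{eq:compat}. For $n\gg0$ the factors of $M^{na}*S$ have classes in $\cB$, by Lemma \ref{lem:commute} and the first paragraph. By (R3) the head is the only factor of maximal $\deg_a$. We set $u_S=x^{-na}[M^{na}\hd S]$. The last claim is Proposition \ref{prop:lead}(2), applied to $s$ and to $s'$.
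\end{proof}

\begin{Lemma}\label{lem:exist}
Let $s$ be compatible. If $x_k'\in\C\otimes K_0(\cC_s)$ and $K_0(\cC_s)\subset T'$, then $s$ admits a mutation at $k$.
\end{Lemma}
\begin{proof}
Put $g=\beta_k^--e_k$, so that $x_k'=x^g(1+y_k)$. By Proposition \ref{prop:lead} some simple constituent $S$ of $x_k'$ has $g(S)=g$. By part (3) of that proposition, every exponent $g+b$ of $[S]$ satisfies
$$\la e_i,b\ra=0\quad(i\ne k),\qquad -d_k\le\la e_k,b\ra\le0.$$
The first condition gives $\la\beta_k,b\ra=0$, so the $k$th entry of $b$ vanishes by \eqref{eq:compat}. Thus $x_k[S]$ does not involve $x_k$. As $[S]\in T'$, it follows that $[S]=x_k'h$ for a Laurent polynomial $h$ in $\{x_i\}_{i\neq k}$.

The displayed conditions now force $h$ to be homogeneous for every $\deg_{e_i}$. By uniqueness of the leading term, $h=1$.

Hence $M_k*S$ has the two factors $M^{\beta_k^\pm}$ and its head is $M^{\beta_k^-}$, which gives \eqref{eq:exch}. We have $d(M_i,S)=0$ for $i\ne k$ by Proposition \ref{prop:lead}(1), and $S$ is real by (R4). The new monomials are nonisomorphic because the new variables are algebraically independent.
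\end{proof}

Let $U(s)$ be the upper cluster algebra of $s$, with frozen variables inverted. When $\wt B$ has full rank, $U(s)$ is the intersection of $T$ with the Laurent polynomial rings of the adjacent seeds \cite[Corollary 1.9]{BFZ}. Lemmas \ref{lem:wall} and \ref{lem:exist} and induction now give the following.

\begin{Corollary}\label{cor:member}
If $s$ is admissible then $K_0(\cC_s)\subset U(s)$. A mutation sequence can be performed on $s$ if and only if all the cluster variables it produces lie in $\C\otimes K_0(\cC_s)$.
\end{Corollary}

\section{Reddening sequences}\label{sec:red}

In this section we prove Theorem \ref{thm:A}. Each cluster variable has the form $x^gF(y)$, where $F$ is a polynomial in the $y_k$ with constant term $1$ \cite{GHKK}. By \eqref{eq:compat} its $g$-vector $g$ is its leading exponent. A mutation sequence is \emph{reddening} if the $g$-vectors of its final exchangeable variables are $\{-e_i\}_{i\in I_{ex}}$ modulo frozen directions. Maximal green sequences \cite{Kel} are examples.

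\begin{Theorem}\label{thm:red}
Let $s$ be an admissible seed with invertible frozen objects on which some reddening sequence can be performed. Then $K_0(\cC_s)=U(s)$, and every mutation sequence can be performed on $s$.
\end{Theorem}
\begin{proof}
Let $s=s_0,\dots,s_r$ be the seeds along the sequence, with Laurent polynomial rings $T_j$ and leading exponent maps $g_j$. By Lemma \ref{lem:wall} the ring $K=K_0(\cC_{s_j})$ does not depend on $j$. By Corollary \ref{cor:member} it suffices to show that $\bigcap_jT_j\subset K$.

\emph{Step 1: each $g_j$ is onto $\Z^I$.} Since the sequence is reddening and the frozen objects are invertible, every vector is the sum of the values of $g_0$ on a monomial of $s_0$ and a monomial of $s_r$. The product of these monomials has a factor with this leading exponent. So $g_0$ is onto. If $g_j$ is onto, then the map $S\mapsto u_S$ of Lemma \ref{lem:wall} for the pair $s_j,s_{j+1}$ is a bijection onto $\cB$. Hence $g_{j+1}$ is onto.

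\emph{Step 2: two opposite degree functions.} Let $\alpha\in\Z^I$ have all its exchangeable entries equal to $2$. Let $Y_j$ be the monomial of $s_j$ with exponent $\alpha$, and let $\deg_j$ be the function $\deg_\alpha$ on $T_j$. Thus $\deg_j[S]=\La(Y_j,S)$ for simple $S$.

We can choose the frozen entries of $\alpha$ so that $g_0(Y_0)+g_0(Y_r)=0$. Then the unit object is a factor of $Y_0*Y_r$. By (R1), every simple $S\in\cC_s$ satisfies
\begin{equation}\label{eq:opp}
\deg_0[S]+\deg_r[S]=\La(Y_0*Y_r,S)\ge\La(1,S)=0.
\end{equation}

By Step 1 and Proposition \ref{prop:lead}, each $f\in T_j$ has a unique \emph{$j$-expansion} $f=\sum c_S[S]$. By this we mean that for each $n$ only finitely many terms have $\deg_j[S]\ge n$, and that subtracting these from $f$ leaves an element with $\deg_j<n$. All terms satisfy $\deg_j[S]\le\deg_jf$.

\emph{Step 3: if $f\in T_j\cap T_{j+1}$, then its $j$-expansion and $(j+1)$-expansion agree.} Let $k$ be the direction of this mutation and put $a=\alpha-2e_k$. The ring $T_j\cap T_{j+1}$ is graded by $\deg_a$, and the grading is the same whichever of the two seeds we use.

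Put $f_0=f$. Given $f_n\neq0$, write its top component for $\deg_a$ as $\sum c_Su_S$, and set $f_{n+1}=f_n-\sum c_S[S]$. Then $f-f_n\in K$, and $\deg_af_n\to-\infty$ by Lemma \ref{lem:wall}.

The elements of $\cB$ have distinct leading exponents, so the proof of Proposition \ref{prop:lead}(3) applies to them. Hence in $T_j$ each $S$ used at stage $n$ satisfies
$$\deg_{e_k}[S]=\la e_k,g_j(S)\ra=\deg_{e_k}u_S\le\deg_{e_k}f_n.$$
So $\deg_{e_k}f_n$ does not increase with $n$, and
$$\deg_jf_n\le\deg_af_n+2\deg_{e_k}f_n\longrightarrow-\infty.$$
The same argument in $T_{j+1}$ gives $\deg_{j+1}f_n\to-\infty$. Therefore the coefficient of a given $[S]$ in $f-f_n$ is eventually equal to its coefficient in both expansions.

\emph{Step 4: conclusion.} If $f\in\bigcap_jT_j$, then its $0$-expansion is also its $r$-expansion. So only finitely many of its terms have $\deg_0[S]\ge0$, and only finitely many have $\deg_r[S]\ge0$. By \eqref{eq:opp} there are no others. Thus $f\in K$.
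\end{proof}

\begin{Corollary}\label{cor:quantum}
In Theorem \ref{thm:red}, suppose that $\cC$ is graded. Suppose also that the objects produced by the first mutations and by the reddening sequence have graded lifts whose classes are the corresponding quantum cluster variables. Then $K_0(\wh\cC_s)$ is the quantum upper cluster algebra, and all quantum cluster monomials are classes of simple objects.
\end{Corollary}
\begin{proof}
The two facts we quoted from \cite{BFZ} hold for quantum tori \cite[Section 5]{BZ}. With Remark \ref{rem:graded}, the proof of the theorem therefore applies over $\Z[q^{\pm1/2}]$ and gives the first claim.

Suppose inductively that some seed lifts the corresponding quantum seed. Its mutation at $k$ exists in $\cC$. By positivity, the new object has a lift with class $X^g+q^cX^{g+\beta_k}$, in terms of normalized monomials. The quantum cluster variable $X^g+X^{g+\beta_k}$ also lies in $K_0(\wh\cC_s)$. Their difference is a multiple of one monomial containing $X_k^{-1}$, and it is Laurent in the mutated seed only if it is zero. So $c=0$.
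\end{proof}

\section{Charges}\label{sec:charges}

In this section $\cC$ is graded and the cluster is full. By Remark \ref{rem:graded}, $A=\C\otimes K_0(\cC)$ is a Poisson subalgebra of $\T=\C\otimes T$, and $\T$ is the localization of $A$ at the $x_i$. We classify the divisors lying outside this torus and then follow them through mutations.

\subsection{Poisson valuations}
Let $N\subset\Z^I$ be the kernel of $\la\,,\ra$. Given a nonzero $v:\Z^I\to\Z$ vanishing on $N$, set
$$L_v=\{b\in\Z^I:\la-,b\ra\in\Q v\}.$$
This lattice is the annihilator of $\ker v$. It is contained in $\ker v$ and has the form $N\oplus\Z\gamma$.

\begin{Definition}\label{def:charge}
A \emph{charge} is a pair $(v,p)$, where $v$ is as above and $p\in\C[L_v]$ is an irreducible element, taken up to units, which is not associate to an element of $\C[N]$. Its valuation is
$$\nu_{v,p}\Big(\sum_{b\in\Z^I/L_v}x^br_b\Big)=\min_b\big(v(b)+\ord_pr_b\big),\qquad r_b\in\C[L_v].$$
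A \emph{charge of the cluster} is a charge whose valuation is nonnegative on $A$.
\end{Definition}

Let $\nu$ be a discrete valuation of $\mathrm{Frac}(\T)$ over $\C$, with value group $\Z$, ring $\cO$ and uniformizer $t$. Its \emph{vector} is the function $v(b)=\nu(x^b)$. We call $\nu$ \emph{Poisson} if $\{\cO,\cO\}\subset\cO$, and \emph{transverse} if in addition $\{t,\cO\}\not\subset t\cO$. By the Leibniz rule a Poisson valuation satisfies
\begin{equation}\label{eq:leib}
\nu\{f,h\}\ge\nu(f)+\nu(h)-1,
\end{equation}
and the $-1$ may be omitted if and only if $\nu$ is not transverse.

\begin{Proposition}\label{prop:val}
The transverse valuations with nonzero vector are exactly the $\nu_{v,p}$. A Poisson valuation with nonzero vector which is nonnegative on $A$ is transverse.
\end{Proposition}
\begin{proof}
Let $\nu$ be Poisson with vector $v\ne0$, and put $\xi_a=x^{-a}\{x^a,-\}$, so that $\xi_ax^b=\la a,b\ra x^b$. If a family of the $\xi_a$ does not decrease $\nu$, then $\nu(f)$ is the minimum of $\nu$ on the components of $f\in\T$ in their joint eigenspaces. Indeed, each component is obtained from $f$ by applying a polynomial in these operators.

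If $\nu$ is not transverse, this applies to all the $\xi_a$, whose joint eigenspaces correspond to cosets of $N$. By Proposition \ref{prop:lead}(1), $g(S)$ is the only exponent of $[S]$ in its coset. So $\nu[S]\le v(g(S))$, which is negative for some $S$ because $g$ is onto. This proves the second claim.

Now let $\nu$ be transverse. If $r=t^nu$ with $u\in\cO^\times$, then
\begin{equation}\label{eq:log}
\{r,f\}/r=n\{t,f\}/t+\{u,f\}/u.
\end{equation}
Taking $0\ne r\in\C[N]$ shows that $\nu(r)=0$. In particular $v$ vanishes on $N$.

Choose $e$ with $v(e)\ne0$. For $a\in\ker v$, taking $r=x^e$ and $f=x^a$ in \eqref{eq:log} gives $\{t,x^a\}\in t\cO$. Hence $\xi_a$ does not decrease $\nu$, and
$$\nu\Big(\sum_{b\in\Z^I/L_v}x^br_b\Big)=\min_b\big(v(b)+\nu(r_b)\big).$$

It remains to determine $\nu$ on $R=\C[L_v]=\C[N][y^{\pm1}]$, where $y=x^\gamma$. We have $R\subset\cO$. If $\nu$ vanished on $R\smallsetminus0$ it would be a monomial valuation, and these are not transverse. So $R\cap t\cO$ is a nonzero prime ideal meeting $\C[N]$ in zero. It is therefore generated by some $p$ as in Definition \ref{def:charge}.

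On $R$ we have $\xi_a=v(a)\theta$, where $\theta$ is a fixed nonzero multiple of $y\partial_y$, and $p$ does not divide $\theta p$. By \eqref{eq:leib} we get $0=\nu(\xi_ep)\ge\nu(p)-1$. So $\nu(p)=1$ and $\nu=\nu_{v,p}$.

Conversely, let $\nu=\nu_{v,p}$. Its ring $\cO$ is a localization of the span of the elements $x^ar\in\cO$ with $r\in R[p^{-1}]$. For two such elements,
$$\frac{\{x^ar,x^br'\}}{x^{a+b}rr'}\equiv\big(v(a)\ord_pr'-v(b)\ord_pr\big)\frac{\theta p}{p}\pmod{\cO}.$$
The integer on the right vanishes if both elements have valuation zero, and otherwise their product absorbs the pole. So $\nu$ is Poisson. It is transverse since $\{x^ep^{-v(e)},p\}$ is a unit of $\cO$.
\end{proof}

\subsection{The Grothendieck ring}

\begin{Theorem}\label{thm:ring}
A full cluster has finitely many charges. The ring $A$ is a Krull domain if and only if
$$A=\{f\in\T:\nu_{v,p}(f)\ge0\text{ for every charge $(v,p)$ of the cluster}\}.$$
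\end{Theorem}
\begin{proof}
Let $S_i$ be the simple object with $g(S_i)=-e_i$, and let $(v,p)$ be a charge of the cluster. All $v_i=\nu_{v,p}(x_i)$ are nonnegative, so some $v_i$ is positive. The component of $[S_i]$ in the coset $-e_i+L_v$ is $x_i^{-1}r$, where $r\ne0$ and $p^{v_i}$ divides $r$.

In particular $r$ has two exponents whose difference is not in $N$. This difference determines $L_v$, and hence the direction of $v$. There are thus finitely many possible directions. For each of them the divisibility leaves finitely many possibilities for $p$ and $v_i$.

The displayed ring is a finite intersection of Krull domains, hence is Krull. Conversely, if $A$ is Krull then it is the intersection of its localization $\T$ with the discrete valuation rings $A_{\mathfrak p}$, where $\mathfrak p$ runs over the height one primes containing some $x_i$. A localization of a Poisson algebra is closed under the bracket. By Proposition \ref{prop:val} each $A_{\mathfrak p}$ is therefore the valuation ring of a charge of the cluster.
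\end{proof}

\subsection{Tropical mutation}
Let $s$ be a full admissible seed. Every seed obtained from it is full and compatible, so the preceding results apply to each of them.

Let $\nu$ be a transverse valuation which is nonnegative on $A$, and let $v$ be its vector in such a seed. We call $\nu$ \emph{ordinary} for this seed if $v=0$, or if $v=e_j$ and $\nu(1+y_j)>0$ for some $j\in I_{ex}$. Otherwise we call it \emph{extra}. The \emph{extra charges} of $s$ are the charges of its extra valuations.

\begin{Theorem}\label{thm:mut}
If a mutation sequence can be performed on $s$, then the vector of each extra charge stays nonnegative when it is mutated along the sequence by \eqref{eq:trop}. If $A$ is a Krull domain, the converse holds.
\end{Theorem}
\begin{proof}
Consider a seed already reached, and a direction $k$. We have
$$\nu(x_k')=v(\beta_k^-)-v_k+\nu(1+y_k).$$
This is the number $v_k'$ of \eqref{eq:trop}, unless $\nu(1+y_k)>0$.

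Suppose that $v\ne0$ and $\nu(1+y_k)>0$. By Proposition \ref{prop:val} we have $\nu=\nu_{v,p}$, with $\beta_k\in L_v$ and $p$ dividing $1+y_k$. By \eqref{eq:compat}, $v=me_k$ for some $m\ge1$. As $1+y_k$ is squarefree,
\begin{equation}\label{eq:cancel}
\nu(1+y_k)=1,\qquad\nu(x_k')=1-m.
\end{equation}
If $\nu$ is extra then $m\ge2$, and both $\nu(x_k')$ and $v_k'=-m$ are negative. So for an extra valuation, either $\nu(x_k')=v_k'$ or both numbers are negative.

Next let $\nu$ be ordinary. We claim that $\nu(x_k')\ge0$, and that $\nu$ is ordinary for the mutated seed if the mutation can be performed. There are three cases.
\begin{enumerate}
\item If $v=0$, the new vector is $\nu(1+y_k)e_k$. If this is nonzero, then it is $e_k$ by \eqref{eq:cancel} applied to the mutated seed, where $y_k'=y_k^{-1}$.
\item If $v=e_k$ and $\nu(1+y_k)>0$, the new vector is $0$ by \eqref{eq:cancel}.
\item If $v=e_j$ with $j\ne k$ and $\nu(1+y_j)>0$, the new vector is $e_j$. When $b_{jk}=0$ we have $y_j'=y_j$. Otherwise $y_j'=y_j(1+y_k^\epsilon)^{-b_{kj}}$, where $\epsilon$ is the sign of $b_{jk}$, and $\nu(y_k^\epsilon)=|b_{jk}|>0$. In both cases $\nu(1+y_j')>0$.
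\end{enumerate}
This proves the claim. Since mutation is an involution, the set of extra valuations is the same for all seeds that can be reached.

If the mutation at $k$ can be performed then $x_k'\in A$, so each extra valuation has $v_k'=\nu(x_k')\ge0$. This proves the first assertion by induction.

Conversely, suppose $v_k'\ge0$ for each extra valuation. Then $x_k'$ is regular at every charge of the current cluster. If $A$ is Krull, then $x_k'\in A$ by Theorem \ref{thm:ring}, and the mutation can be performed by Corollary \ref{cor:member}.
\end{proof}

\begin{Remark}\label{rem:cycles}
If the frozen objects are invertible, the vector $v$ of an extra charge is supported on $I_{ex}$. Since $s$ is admissible, $v_k'\ge0$ for every $k$. So each vertex in the support of $v$ has both an incoming and an outgoing arrow within the support, and the support contains an oriented cycle.
\end{Remark}

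\section{Obstructed seeds}\label{sec:examples}

We now prove Theorem \ref{thm:D}. Recall that a quiver with potential can be mutated at a vertex when no $2$-cycle passes through that vertex \cite{DWZ}. We allow the potential to involve frozen vertices, and we write mutation sequences from left to right.

\begin{Lemma}\label{lem:qp}
Let $Q$ be a quiver without loops or $2$-cycles, and let $i$ be a vertex whose only neighbors are $j$ and $k$. For any potential on $Q$, the sequence $(i,j)$ can be performed if and only if $(i,k)$ can.
\end{Lemma}
\begin{proof}
Mutation at $i$ reverses the arrows at $i$ and adds arrows only between $j$ and $k$. Any $2$-cycle which survives the reduction therefore passes through both $j$ and $k$.
\end{proof}

\subsection{The coherent Satake category of $GL_3$}
By \cite[Theorem 1.3]{CW} this category is a monoidal categorification of a cluster algebra, and all mutation sequences can be performed on its initial seed. Three mutations lead to the cluster
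$$a=[\cP_{1,3}],\quad b=[\cP_{1,2}],\quad c=[\cP_{2,2}],\quad z=[\cP_{2,1}],\quad f=[\cP_{3,1}],\quad[\cP_{3,0}]$$
of \cite[Section 6.1]{CW}. Three of its exchange relations are
$$aa'=b^2+c,\qquad bb'=a^2z+c^2,\qquad cc'=b^2f+az^2.$$
After mutating at $a$, the relations at $b$ and $c$ become
$$bb''=a'^2+z,\qquad cc''=a'f+z^2,$$
where $c''=[\cP_{2,0}]$.

Define a new seed with frozen objects $\cP_{2,1},\cP_{3,1},\cP_{3,0}$ and exchangeable objects
$$M_1=\cP_{1,3}*\cP_{2,1},\qquad M_2=\cP_{1,2}*\cP_{2,1},\qquad M_3=\cP_{2,2}*\cP_{2,1}*\cP_{2,1}.$$
Its quiver $Q$ has the arrows $1\rightrightarrows2\rightrightarrows3\to1$, three arrows $z\to2$, three arrows $3\to z$, and one arrow $f\to3$.

\begin{Theorem}\label{thm:gl3}
This seed is admissible. The sequence $(1,2)$ can be performed on it, and the sequence $(1,3)$ cannot. Hence no potential on $Q$ has the same mutation sequences.
\end{Theorem}
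\begin{proof}
We have $x_1=az$, $x_2=bz$ and $x_3=cz^2$. The exchange relations of $Q$ are solved by
$$x_1\cdot a'z=x_2^2+x_3,\qquad x_2\cdot b'z^3=x_1^2z^3+x_3^2,\qquad x_3\cdot c'=x_2^2f+x_1z^3.$$
After mutating at $1$, with $x_1'=a'z$, the relations at $2$ and $3$ are solved by
$$x_2\cdot b''z=x_1'^2+z^3,\qquad x_3\cdot c''z^{-1}=x_1'f+z^3.$$
The first four relations lift to mutations, since we may convolve the original exact sequences with powers of $\cP_{2,1}$.

The fifth would require an object of class $[\cP_{2,0}]/[\cP_{2,1}]$. This is a ratio of two variables in the initial cluster of \cite{CW}. It is not a Laurent polynomial after mutation at $\cP_{2,1}$, so it is not in the Grothendieck ring. The last claim follows from Lemma \ref{lem:qp}.
\end{proof}

\subsection{Invertible frozen objects}
One might try to rescue the conjecture by requiring the frozen objects to be invertible and the cluster to be maximal. The next example rules this out.

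Take the symmetric quiver Hecke algebra over $\C$ of type $A_5\times A_2$. Let $w=(\sigma^2,w_0)$, where $\sigma$ is a bipartite Coxeter element of type $A_5$. The category $\cC_w$ is a monoidal categorification, admitting all mutations, of a cluster algebra of type $A_5\times A_1$ \cite{GLS,KKKO}. The two factors involve disjoint sets of frozen variables. Let $\cD$ be the localization of $\cC_w$ at its frozen objects. It is graded, has finite length, and categorifies the localized cluster algebra \cite{KKOP1}. It is rigid by \cite{KKOP1,KKOP2}.

The $r$-matrices of $\cC_w$ \cite[Example 4.3]{CW} extend to $\cD$ as follows. A frozen object $F$ is central \cite{KKOP1}, so for $X$ of a fixed weight the $r$-matrices between $F$ and $X$ are natural isomorphisms. By the product axiom, the $r$-matrices of $(X*F,Y)$ and $(X,Y*F)$ are the composites of these with the $r$-matrix of $(X,Y)$, and $\La$ is additive. We use the same formulas for negative powers of $F$. Any finite diagram in $\cD$ comes from $\cC_w$ after convolution with frozen objects, so the axioms persist. For sums of objects of different weights we keep the summands on which $\La$ is maximal.

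Choose a seed of $\cD$ whose exchangeable part consists of an isolated vertex, with object $Z$ and class $z$, and the quiver of type $A_5$
\begin{equation}\label{eq:bowtie}
0\to1\to2\to0,\qquad0\to3\to4\to0.
\end{equation}
Multiplying $M_i$ by a frozen object changes the row of that frozen object by the $i$th row of the exchange matrix. The five rows belonging to \eqref{eq:bowtie} span the integer vectors with coordinate sum zero. We may therefore assume that $0$ is the only vertex of \eqref{eq:bowtie} joined to frozen vertices.

Give $x_0,\dots,x_4$ degree $1$, give $z$ degree $-1$, and give the frozen variables degree $0$. All $y_k$ have degree $0$, so all cluster monomials are homogeneous. In finite type their $g$-vectors exhaust the lattice, so by Proposition \ref{prop:lead} they account for all simple objects of $\cD$.

Let $\cC\subset\cD$ be the Serre subcategory generated by the simples of degree $0$. It is monoidal and graded, and it inherits $r$-matrices. It is closed under duals, because the product of a simple object with its dual has the unit as a factor. Let $s$ be the seed in $\cC$ with exchangeable objects $M_i*Z$ for $0\le i\le4$, the frozen objects of $\cD$, and the same arrows.

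\begin{Theorem}\label{thm:klr}
The seed $s$ is admissible, its frozen objects are invertible, and every simple object of $\cC$ commuting with its cluster is a monomial in it. The sequence $(1,0)$ can be performed on $s$, and the sequence $(1,2)$ cannot. Hence no potential on its quiver has the same mutation sequences.
\end{Theorem}
\begin{proof}
A simple object commuting with all $M_i*Z$ commutes with all $M_i$ and with $Z$, by (R1) and (R2). It is then a monomial in these and the frozen objects. If it has degree $0$, it is a monomial in the cluster of $s$.

By homogeneity, the cluster variables of $s$ are the elements $xz^{\deg x}$, where $x$ is a cluster variable of the $A_5$ factor. If all the degrees met along a sequence are nonnegative, we obtain its mutations in $\cC$ by convolving those of $\cD$ with powers of $Z$. If $\deg x<0$, then $xz^{\deg x}$ is not a Laurent polynomial after mutation at $z$, since $x$ does not involve the variables of the $A_1$ factor. So it is not in $K_0(\cD)$.

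The first mutations give $\deg x_0'=1$ and $\deg x_i'=0$ for $i\ne0$. Hence $s$ is admissible. After mutation at $1$ the quiver \eqref{eq:bowtie} becomes
$$2\to1\to0,\qquad0\to3\to4\to0.$$
Mutation at $0$ now produces a variable of degree $1-1=0$. Mutation at $2$ produces $(x_1'+1)/x_2$, of degree $-1$. The last claim follows from Lemma \ref{lem:qp}.
\end{proof}

\begin{Remark}
One could instead say that a sequence can be performed on $(Q,W)$ only if every quiver it produces has no $2$-cycles. Both examples remain counterexamples. The first mutation would have to cancel all $2$-cycles, and the mutation which is then blocked in $\cC$ creates none.
\end{Remark}

\end{document}
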